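# Maintaining an Approximate Densest Subgraph of Geometric Objects in Sublinear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Inserting or deleting one object in a geometric intersection graph on $n$ objects can change $\Theta(n)$ edges. Har-Peled and Rahul asked whether an approximate densest subgraph can nevertheless be maintained in sublinear time per update. We show that it can.

For every family of semialgebraic objects of constant complexity, we maintain a $(2+\varepsilon)$-approximation deterministically in $O_\varepsilon(n^{1-\delta})$ amortized time, where $\delta>0$ depends only on the family. For connected planar objects, and for fat convex objects in any fixed dimension, we maintain a $(1+\varepsilon)$-approximation, with $\delta$ depending on $\varepsilon$. For disks of arbitrary radii, a randomized algorithm achieves $\delta=\Omega(\varepsilon^2/\log(1/\varepsilon))$.

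Under the Orthogonal Vectors hypothesis, both restrictions are necessary. The factor $2$ cannot be improved for boxes in $\mathbb R^3$, and $\delta$ must tend to $0$ with $\varepsilon$ even for disks.

## 1. Introduction

The *density* of a vertex set is the number of edges it spans divided by its size. The densest subgraph problem asks for a set of maximum density.

**Static algorithms.** The problem is solvable exactly by minimum cuts [Gol84] or linear programming [Cha00]. A $(1+\varepsilon)$-approximation takes time near-linear [BGM14], or even linear [GT26], in the number of edges. Har-Peled and Rahul [HR24] showed that for disks the edges need not be listed: time near-linear in the number of disks suffices.

**Dynamic algorithms.** Under edge updates, Bhattacharya *et al.* [BHNT15] maintained a $(4+\varepsilon)$-approximation in polylogarithmic time. Sawlani and Wang [SW20] improved the factor to $1+\varepsilon$, and Chekuri *et al.* [CCH+24] improved the update time. Applied to an intersection graph, these structures spend $\Omega(n)$ time on one object in the worst case. For disks, this is no better than rerunning the static algorithm.

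**Dynamic intersection graphs.** Chan, Pătraşcu and Roditty [CPR11] maintained connectivity in sublinear time for all semialgebraic objects; see also [CH24]. Bhore and Chan [BC24] maintained approximate vertex covers and matchings. The corresponding question for densest subgraph was left open in [HR24], and we know of no earlier sublinear bound for it.

The hard case is low density. An update changes the maximum density by at most one, so a high density can be recomputed rarely. When the density is constant, one object can alter it by a constant factor, through any of its $\Theta(n)$ edges.

### 1.1. Problem statement and our results

A set of objects undergoes insertions and deletions. After each update we output an approximation of the maximum density. On request, we list a set of at least that density, in time near-linear in its size. Figure 1 summarizes the results. All bounds are amortized and hold against an adaptive adversary.

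| Objects | Approximation | Update time | Ref |
|---|---|---|---|
| Any semialgebraic family | $2+\varepsilon$ | $O_\varepsilon(n^{1-\delta})$, $\delta$ independent of $\varepsilon$; deterministic | Theorem 3.4 |
| Connected planar, or fat convex in fixed dimension | $1+\varepsilon$ | $O_\varepsilon(n^{1-\delta})$, $\delta=\varepsilon^{O(1/\varepsilon)}$; deterministic | Theorem 4.5 |
| Disks | $1+\varepsilon$ | $O_\varepsilon(n^{1-\delta})$, $\delta=\Omega(\varepsilon^2/\log\frac1\varepsilon)$; randomized | Theorem 5.5 |
| Boxes in $\mathbb R^3$ | $2-\varepsilon$ | no $O(n^{1-\delta})$ bound, under OV | Theorem 6.3 |
| Disks | $1+\varepsilon$ | no $\delta$ independent of $\varepsilon$, under OV | Theorem 6.3 |

*Figure 1: Our results. The second row concerns semialgebraic objects, such as segments, rectangles, triangles, ellipses and balls.*

**A $(2+\varepsilon)$-approximation.** Following [CPR11], we work in phases and separate the objects of high degree from the rest. Edges between low-degree objects are stored explicitly. The other edges are approximated by a blow-up of a small graph. One of the two parts carries half of the optimum.

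**A $(1+\varepsilon)$-approximation.** Separators give a near-optimal set whose size is proportional to the density. Its high-degree objects can then be guessed from a constant-size sample, as in the exhaustive sampling of Arora, Karger and Karpinski [AKK99]. To evaluate a guess, we modify a stored copy of an edge-dynamic structure that represents a similar guess. Shifting in the style of Baker [Bak94], applied to degrees, makes all these copies affordable.

**A faster algorithm for disks.** We cut the plane into regions and treat the disks crossing region boundaries as free of cost. The best choice inside each region can then be read from a table. Either these choices already form a dense set, or they form a small kernel containing the optimum.

## 2. Preliminaries

### 2.1. Definitions

A family of objects is *semialgebraic* if each object is a nonempty set specified by $O(1)$ real parameters through a fixed Boolean combination of polynomial inequalities. Fix such a family; all constants may depend on it. We use the real RAM. Section 5 also uses the standard operations needed to build compressed quadtrees [Har11].

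Let $V$ be the current set of objects and $G$ its intersection graph. For $S\subseteq V$, let $e(S)$ be the number of edges inside $S$, and let $\nabla(S)=e(S)/|S|$, with $\nabla(\emptyset)=0$. Write $d(U)=\max_{S\subseteq U}\nabla(S)$ and $d=d(V)$. Let $N[x]$ be the set of objects of the family that intersect $x$, including $x$.

A *solution* is a pair $(S,\rho)$ with $S\subseteq V$ and $\rho\le\nabla(S)$. It is an *$\alpha$-approximation* if $\rho\ge d/\alpha$.

We assume $\varepsilon\le1/10$ is sufficiently small, prove bounds with error $O(\varepsilon)$, and rescale at the end. The notation $O_\varepsilon$ hides factors depending on $\varepsilon$, and $\widetilde O$ also hides polylogarithmic factors. An $O(1)$ in an exponent never depends on $\varepsilon$.

**Observation 2.1.**

1. Adding or removing one object changes the density of a set by at most $1$.
2. If $S$ is a densest set, every $W\subseteq S$ is incident to at least $d|W|$ edges inside $S$.
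3. Either $d=0$ or $d\ge1/2$. No point lies in more than $2d+1$ objects.

*Proof.* For (1), a new object adds between $0$ and $|S|$ edges, and $\nabla(S)\le|S|/2$. For (2), use $e(S\setminus W)\le d|S\setminus W|$. For (3), consider an edge and a clique. ∎

### 2.2. Tools

The sets $N[x]$ form a range space of bounded VC dimension. This has the following standard consequences.

**Fact 2.2** ([Hau95, CM96]). *There is a constant $D\ge1$ such that, for every nonempty finite set $P$ of objects:*

1. *There are $O(|P|^D)$ distinct traces $N[x]\cap P$.*
2. *For $\kappa\ge1$, any collection of traces that pairwise differ in more than $|P|/\kappa$ objects has size $O(\kappa^D)$.*
3. *For $\eta\in(0,1/2)$, one can deterministically compute, in $O_\eta(|P|)$ time, a sequence $T$ of objects of $P$ such that, for every object $x$,*
$$\left|\frac{|N[x]\cap T|}{|T|}-\frac{|N[x]\cap P|}{|P|}\right|\le\eta .$$
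*Its length is at most $t(\eta)=O(\eta^{-2}\log\frac1\eta)$.*

We call $T$ an *$\eta$-sample* of $P$. Repetitions are counted, and by repeating $T$ we may assume $|T|\ge1/\eta$.

**Fact 2.3** (linearization and partition trees [AM94, Mat92]). *There is a constant $c\in(0,1/2]$ such that $n$ objects can be ordered, in $\widetilde O(n)$ deterministic time, so that the trace of any $N[x]$ consists of at most $Q=O(n^{1-c})$ intervals. These can be found in $\widetilde O(Q)$ time.*

Such an order can be maintained for $V$ in $\widetilde O(\sqrt n)$ amortized time. Keep it in a balanced tree, append new objects as singleton intervals, and rebuild every $\sqrt n$ updates.

**Fact 2.4** ([SW20, CCH+24]). *Under edge updates to a graph, one can deterministically maintain a solution whose value is at least $1-\varepsilon$ times the maximum density, in $\widetilde O(1)$ time per update. Its set $S$ can be listed in $\widetilde O(1+|S|)$ time.*

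We also use this with edges of multiplicity $O_\varepsilon(1)$. Both cited structures begin by replacing every edge with parallel copies, and their analyses do not require a simple graph.

### 2.3. Small solutions

A family is *separable* if there are constants $c_0$ and $\beta\in(0,1)$ with the following property. Every finite set $S$ with $d(S)>0$ can be written as $S_1\cup S_2$ so that every edge lies inside $S_1$ or $S_2$, and
$$|S_1\cap S_2|\le c_0\,d(S)^\beta|S|^{1-\beta},\qquad |S_1\setminus S_2|,\ |S_2\setminus S_1|\le\tfrac23|S|.$$

Connected planar objects are separable, because string graphs with $m$ edges have separators of size $O(\sqrt m)$ [Lee17]; see also [DRSW26]. Balls and fat convex objects in fixed dimension are separable by [MTTV97, HQ17] and Observation 2.1(3).

**Lemma 2.5.** *For a separable family there is $a=O(\varepsilon^{-1/\beta})$, $a\ge1$, with the following property. Every $U$ with $d(U)>0$ contains a set $S$ of size at most $a\,d(U)$ whose density and minimum degree are at least $(1-\varepsilon)d(U)$.*

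*Proof.* Start with a densest subset $S$ of $U$. While $|S|>a\,d(U)$, replace $S$ by the denser of $S_1$ and $S_2$.

Put $f=c_0(d(U)/|S|)^\beta\le c_0a^{-\beta}$. A step divides the density by at most $1+f$. For large $a$ we have $f\le1/12$, so it also shrinks $S$ by a factor of at least $4/3$. Thus the successive values of $f$ grow geometrically, and they sum to $O(a^{-\beta})\le\varepsilon$. Finally, pass to a densest subset of $S$ and apply Observation 2.1(2). ∎

### 2.4. When to recompute

All three algorithms use the same schedule, a form of lazy rebuilding (compare [GP13]). A *phase* starts with a set $P$ of $n$ objects and lasts $k\le n/4$ updates. It is divided into *epochs* of $\varepsilon g\le k$ updates, where $g$ is a density threshold. We ignore rounding, and use brute force when $n=O_\varepsilon(1)$.

Each algorithm supplies two procedures.

- A *global test* returns a solution with $\rho\ge(1-\varepsilon)d-\varepsilon g$.
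- An *evaluation* may assume $d\le2g$. It returns an $\alpha$-approximation, for some $\alpha\le3$.

Run the global test at the start of each epoch. If it returns $\rho\ge g$, keep its solution for the whole epoch. Otherwise $d\le2g$ throughout the epoch. In that case, evaluate immediately, and evaluate again $1+\lfloor\varepsilon\rho\rfloor$ updates after any evaluation that returns $\rho$.

If the last computed solution is $(S,\rho)$ and $j$ updates have occurred since, answer with $(S\cap V,\rho-j)$. Updates are queued until a procedure needs them, so the representation of $S$ remains valid. The structures used by evaluations are built at the first evaluation of the phase, when $G$ has $O(ng)$ edges.

**Lemma 2.6.** *The schedule maintains a $(1+O(\varepsilon))\alpha$-approximation. If a global test costs $X_0$ and an evaluation costs $(1+d)X_1$, they contribute $O_\varepsilon(X_0/g+X_1)$ amortized time.*

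*Proof.* A solution kept from a global test has $g\le\rho\le d$, so $\rho\ge(1-2\varepsilon)d$. In all cases $j\le\varepsilon\rho$, and Observation 2.1(1) gives the approximation.

Charge an evaluation to the $\Omega(\varepsilon(1+d))$ updates before the next one. The last evaluation of an epoch costs $O(gX_1)$ and is charged to the epoch. ∎

## 3. A $(2+\varepsilon)$-approximation for semialgebraic objects

### 3.1. Edges incident to a given set

For $H\subseteq V$, let $e_H(S)$ count the edges inside $S$ with at least one endpoint in $H$. Let $d_H=\max_{S\ne\emptyset}e_H(S)/|S|$. We approximate $d_H$ without reading all of $V$. The case $H=\emptyset$ is trivial.

**Lemma 3.1.** *Given $H$ and $\kappa\ge1$, in $\widetilde O(\kappa^{O(1)}|H|Q)$ time one can partition $V$ into $O(\kappa^D)$ classes, each given as a list of intervals and having a representative. If $r(v)$ is the representative of the class of $v$, then*
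$$\bigl|(N[v]\,\triangle\,N[r(v)])\cap H\bigr|\le2|H|/\kappa .$$

*Proof.* Put $\theta=|H|/\kappa$. Compute the intervals of $N[y]\cap V$ for all $y\in H$. They have at most $2|H|Q$ endpoints, which we regard as gaps between consecutive objects.

Cut the order greedily into blocks, each with at most $\theta$ endpoints in its interior. There are at most $1+2\kappa Q$ blocks. Two objects of one block have traces on $H$ differing in at most $\theta$ objects.

For each block, compute the trace on $H$ of its first object. If it is within distance $\theta$ of the trace of an existing representative, add the block to that class. Otherwise, make this object a new representative. By Fact 2.2(2), there are $O(\kappa^D)$ representatives, so a block takes $O(\kappa^D|H|)$ time. ∎

**Lemma 3.2.** *In $\widetilde O(\kappa^{O(1)}|H|Q)$ time one can compute a solution $(S,\rho)$ with $\rho\ge d_H-4|H|/\kappa$. The set $S$ is given as a list of nonempty intervals.*

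*Proof.* Let $w(v)=1/2$ for $v\in H$, and $w(v)=1$ otherwise. Then
$$e_H(S)=\sum_{v\in S}w(v)\,|N[v]\cap S\cap H|-\tfrac12|S\cap H|.$$
Define $F(S)$ by replacing $N[v]$ with $N[r(v)]$ in this formula. By Lemma 3.1, $|F(S)-e_H(S)|\le2|S||H|/\kappa$.

Refine the classes into *groups*. First separate the objects of $H$ from the others, and then split the objects of $H$ according to the representatives they intersect. By Fact 2.2(1), there are $\kappa^{O(1)}$ groups. Their sizes $n_i$ are found by scanning $H$. If $S$ has $s_i$ objects in group $i$, then $F(S)$ is a quadratic polynomial in the $s_i$ whose quadratic coefficients are nonnegative.

Let $\lambda=\max F(S)/|S|$. The function $F(S)-\lambda|S|$ is nonpositive and convex in each $s_i$. Starting with an optimal $S$, replace each $s_i$ independently by $n_i$ with probability $s_i/n_i$, and by $0$ otherwise. The expected value does not decrease. Hence every possible outcome has value $0$, and some possible outcome is nonempty. So a union of groups attains $\lambda$.

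Finding this union is a weighted densest subgraph problem on $\kappa^{O(1)}$ vertices, with an additional linear term. The linear program of [Cha00] solves it in polynomial time. Return the union, with $\rho=\lambda-2|H|/\kappa$. To represent it, split the blocks at the objects of $H$ and keep the selected pieces. ∎

Taking $H=V$ and $\kappa=4|V|/(\varepsilon g)$ gives a global test. Its amortized cost is
$$\widetilde O\bigl((n/g)^{O(1)}Q\bigr).\tag{1}$$

### 3.2. The algorithm

The *weight* of an object $x$ is $|N[x]\cap P|$. It is fixed during the phase, and is computed in $\widetilde O(Q)$ time using a static order of $P$. The degree of $x$ always differs from its weight by at most $k+1$.

Set $K=n^\delta$, $k=n/(4K)$ and $g=n/K^2$. Let $H$ consist of the current objects of weight at least $n/K$, and let $L=V\setminus H$. Store $G[L]$ in the structure of Fact 2.4.

An evaluation applies Lemma 3.2 to $H$ with $\kappa=20K/\varepsilon$. It returns the better of that solution and the solution for $G[L]$.

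### 3.3. Analysis

**Lemma 3.3.** *If $k\le n/(4K)$ and $n\ge4K$, at most $5Kd$ current objects have weight at least $n/K$.*

*Proof.* Each has degree at least $n/(2K)$. All degrees sum to at most $2d|V|\le5dn/2$. ∎

**Theorem 3.4.** *For every semialgebraic family there is $\delta>0$ such that, for every $\varepsilon>0$, a $(2+\varepsilon)$-approximate densest subgraph can be maintained deterministically in $O_\varepsilon(n^{1-\delta})$ amortized time per insertion or deletion.*

*Proof.* By Lemma 3.3, the error in Lemma 3.2 is at most $\varepsilon d$. Since $d\le d(L)+d_H$, an evaluation returns at least $(1-2\varepsilon)d/2$. It costs $\widetilde O((1+d)K^{O(1)}Q)$.

Computing the weights and building $G[L]$ costs $\widetilde O(nQ+ng)$ per phase, or $\widetilde O(KQ+n/K)$ per update. An object of $L$ has $O(n/K)$ neighbors, so inserting or deleting it costs $\widetilde O(Q+n/K)$.

By (1) and Lemma 2.6, the amortized time is $\widetilde O(n/K+K^{O(1)}n^{1-c})$. Choose $\delta$ small in terms of the family, and decrease it slightly to absorb the logarithms. ∎

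## 4. A $(1+\varepsilon)$-approximation for separable objects

We now handle solutions that need both kinds of edges. Let $a$ be as in Lemma 2.5, and set
$$b=9a/\varepsilon,\quad\eta=\varepsilon/b,\quad t=t(\eta),\quad C=(Dt+1)^2,\quad J=\lceil2/\varepsilon\rceil,$$
$$K_0=n^\delta,\quad K_{j+1}=K_j^{\,C},\quad k=n/(4K_J),\quad g=n/K_J^2 .$$
The global test is that of Section 3.

### 4.1. The algorithm

There are $J$ *levels*, numbered $j=0,\dots,J-1$. At level $j$, write $K=K_j$. Let $H$ consist of the objects of weight at least $n/K_j$, and let $L$ consist of those of weight less than $n/K_{j+1}$. Objects of intermediate weight belong to neither set.

**An auxiliary multigraph.** Given a sequence $T$ of $\tau\le t$ objects and integers $s\ge1$ and $0\le\mu\le\tau$, define $M(T,s,\mu)$ as follows. Its vertices are $L$ and a set $Z$ of $s$ new vertices.

- Each edge of $G[L]$ has multiplicity $\tau$.
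- Each $v\in L$ is joined to each $z\in Z$ by $|N[v]\cap T|$ edges.
- Each pair in $Z$ is joined by $\mu$ edges.

The set $Z$ will stand for a guessed subset of $H$. Its vertices are interchangeable, which lets us take that subset as a whole.

**Evaluation.** Perform the following steps, and return the best solution found.

**(I)** At every level, compute the two solutions of Section 3.2, for $G[L]$ and for $H$. Denote their values by $\rho_L$ and $\rho_H$. Let $\hat\rho$ be the largest value over all levels. If $\hat\rho=0$, stop.

**(II)** At every level, apply Lemma 3.1 to $H$ with $\kappa=10Kt/\varepsilon$. For every sequence $T'$ of at most $t$ representatives and every $0\le i\le t$, form
$$Y(T',i)=\{y\in H:|N[y]\cap T'|\ge i\}.$$
Discard this set if it is empty or larger than $b\hat\rho$. Otherwise, round its size down by keeping the leading $\lceil\log_2(1/\eta)\rceil+1$ binary digits, and remove arbitrary objects to reach that size. At most an $\eta$ fraction is removed. The resulting sets are the *candidates*.

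**(III)** For each candidate $Y$, put $s=|Y|$ and compute an $\eta$-sample $T$ of $Y$. Let $\tau=|T|$ and $\mu=\lfloor\tau e(Y)/\binom s2\rfloor$, with $\mu=0$ if $s=1$. Use Fact 2.4 to obtain a solution $(W,\tau\sigma)$ for $M(T,s,\mu)$. If $\sigma>\rho_L/(1-\varepsilon)$, record
$$\bigl((W\cap L)\cup Y,\ \sigma-\varepsilon\hat\rho\bigr).$$

Lemma 4.4 explains how to perform Step (III) without building the multigraph each time.

### 4.2. Analysis

#### 4.2.1. Correctness

Assume $d>0$. Call a level *good* if $d(L\cup H)\ge(1-\varepsilon)d$.

**Lemma 4.1.** *Some level is good, and $d/3\le\hat\rho\le d$.*

*Proof.* An object is omitted at no more than one level, so an edge is lost at no more than two. Some level therefore retains a $1-\varepsilon$ fraction of the edges of a densest set. At that level,
$$\rho_L+\rho_H\ge d(L)+d_H-2\varepsilon d\ge(1-3\varepsilon)d.\qquad∎$$

**Lemma 4.2.** *At a good level, either $\max(d(L),d_H)\ge(1-6\varepsilon)d$, or some candidate $Y$ and some $X\subseteq L$ satisfy $\nabla(X\cup Y)\ge(1-6\varepsilon)d$.*

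*Proof.* Lemma 2.5 gives $S\subseteq L\cup H$ with $|S|\le ad$, whose density and minimum degree are at least $\lambda=(1-2\varepsilon)d$. Let $T_S$ be an $\eta$-sample of $S$, and define
$$Y^*=\Bigl\{y\in H:\frac{|N[y]\cap T_S|}{|T_S|}\ge\frac\lambda{|S|}-\eta\Bigr\}.$$
Then $S\cap H\subseteq Y^*$. Since $\eta|S|\le\varepsilon d$, every $y\in Y^*\setminus S$ has at least $(1-4\varepsilon)d$ neighbors in $S$. Hence $\nabla(S\cup Y^*)\ge(1-4\varepsilon)d$.

If $|Y^*\setminus S|\ge|S|/\varepsilon$, the edges between $Y^*\setminus S$ and $S$ already show that $d_H\ge(1-4\varepsilon)d/(1+\varepsilon)$, and we are done. So assume otherwise. Then $|Y^*|\le2ad/\varepsilon$.

Replace each member of $T_S$ by its representative, obtaining $T'$. By Lemmas 3.1 and 3.3, each replacement changes the trace on $H$ in at most $\varepsilon d/t$ objects. For a suitable $i$, the set $Y'=Y(T',i)$ therefore differs from $Y^*$ in at most $\varepsilon d$ objects. In particular,
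$$|Y'|\le3ad/\varepsilon\le b\hat\rho .$$

Rounding removes at most $\eta b\hat\rho\le\varepsilon d$ further objects, leaving a set $Y$. Put $X=S\cap L$. Then $X\cup Y$ differs from $S\cup Y^*$ in at most $2\varepsilon d$ objects. By Observation 2.1(1), its density is at least $(1-6\varepsilon)d$. If $Y$ is empty, this bounds $d(L)$. Otherwise $Y$ is a candidate. ∎

**Lemma 4.3.** *Every pair recorded in Step (III) is a solution, and the evaluation returns a value of at least $(1-O(\varepsilon))d$.*

*Proof.* Fix a candidate $Y$, and write $M=M(T,s,\mu)$. For $v\in L$, the number of edges from $v$ to $Z$, divided by $\tau$, is within $\eta s$ of $|N[v]\cap Y|$. The number of edges inside $Z$, divided by $\tau$, is within $\binom s2/\tau\le\eta s^2$ of $e(Y)$. Thus, for every $X\subseteq L$,
$$\bigl|\nabla_M(X\cup Z)/\tau-\nabla(X\cup Y)\bigr|\le\eta s\le\varepsilon\hat\rho.\tag{2}$$

Suppose a pair is recorded, and put $X=W\cap L$. We have $\sigma>d(L)$, so $W$ contains $z_0>0$ vertices of $Z$. Let $\phi(z)$ be the number of edges of $M$ spanned by $X$ and $z$ vertices of $Z$, minus $\tau\sigma(|X|+z)$. This function is convex, and $\phi(0)\le0\le\phi(z_0)$. Hence $\phi(s)\ge0$. By (2), $\nabla(X\cup Y)\ge\sigma-\varepsilon\hat\rho$, as required.

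Now consider a good level. In the first case of Lemma 4.2, Step (I) suffices. In the second, (2) gives a candidate with $\sigma\ge(1-\varepsilon)(1-7\varepsilon)d$. Either its solution is recorded, or $\rho_L\ge(1-\varepsilon)\sigma$. ∎

#### 4.2.2. Running time

**Lemma 4.4.** *Steps (II) and (III) at level $j$ can be implemented in $\widetilde O(n/K_j+K_{j+1}Q)$ amortized time.*

*Proof.* Put $\Lambda=K^{Dt+1}$. During the phase, keep a growing list of *reference objects*. To assign a reference to an object $y$, look for one whose trace on $P$ differs from that of $y$ in at most $n/\Lambda$ objects. If there is none, add $y$ to the list. A reference remains in the list even if it is deleted from $V$.

By Fact 2.2(2), the list has size $O(\Lambda^D)$. Comparing interval lists finds a reference in $\widetilde O(\Lambda^DQ)$ time.

For each triple $(T_0,s,\mu)$ encountered, where $T_0$ is a sequence of references, keep a *copy* of the structure of Fact 2.4 for $M(T_0,s,\mu)$. Because sizes were rounded, $s$ takes $\widetilde O(1)$ values. The number of copies is therefore
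$$R=\widetilde O(\Lambda^{Dt})=\widetilde O(K_{j+1}/K).$$

*Maintaining the copies.* A copy is created at an evaluation, so $s\le b\hat\rho=O_\varepsilon(g)$, and it has $O_\varepsilon(ng)$ edges. Creating all copies costs $\widetilde O(Rng/k)=\widetilde O(n/K)$ amortized time. An object of $L$ has $O_\varepsilon(n/K_{j+1}+k+g)=O_\varepsilon(n/K_{j+1})$ edges in each copy. Inserting or deleting it in all copies costs $\widetilde O(Q+n/K)$.

*Evaluating a candidate.* Replace the members of $T$ by their references, obtaining $T_0$. The counts $|N[v]\cap T|$ and $|N[v]\cap T_0|$ can differ for at most $t(n/\Lambda+k)$ objects $v\in L$. We find these by comparing the interval lists on $P$ and checking the objects inserted during the phase.

Each such object needs $O_\varepsilon(s)=O_\varepsilon(d)$ edge updates. These turn the copy into $M(T,s,\mu)$. Read off its value, and undo the updates. At the end of the evaluation, redo the updates for the winning candidate, if there is one. Leave them in place until the next evaluation, so that its set can be listed.

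Forming $Y$ takes $O_\varepsilon(Kd)$ time. Computing $T$ and $e(Y)$ takes $O_\varepsilon(d^2)=O_\varepsilon(dg)$ time. Since $g,k\le n/\Lambda$, one candidate costs
$$\widetilde O\bigl((1+d)(n/\Lambda+\Lambda^DQ)\bigr).$$
Step (II) forms $O_\varepsilon(K^{Dt})$ sets. We have $K^{Dt}/\Lambda=1/K$ and $K^{Dt}\Lambda^D\le K_{j+1}$. Computing the representatives costs $\widetilde O((1+d)K^{D+2}Q)$, which is also within the bound. Lemma 2.6 completes the proof. ∎

### 4.3. The result

**Theorem 4.5.** *For every separable semialgebraic family and every $\varepsilon\in(0,1/2)$, a $(1+\varepsilon)$-approximate densest subgraph can be maintained deterministically in $O_\varepsilon(n^{1-\delta})$ amortized time, where $\delta=\varepsilon^{O(1/\varepsilon)}$.*

*Proof.* Correctness follows from Lemmas 4.3 and 2.6. Step (I) is implemented as in Section 3. Together with (1) and Lemma 4.4, the amortized time is
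$$\widetilde O\bigl(n/K_0+K_J^{O(1)}n^{1-c}\bigr).$$
Since $K_J=n^{\delta C^J}$, it suffices to take $\delta$ to be a small constant times $C^{-J}$. Here $C=\varepsilon^{-O(1)}$ and $J=O(1/\varepsilon)$. ∎

## 5. A faster algorithm for disks

We use the following static result.

**Fact 5.1** ([HR24]). *For $n$ disks, a solution of value at least $(1-\varepsilon)d$ can be computed, with high probability, in $\widetilde O(n)$ expected time. All $m'$ intersecting pairs can be listed in $O(n\log n+m')$ expected time.*

The algorithm of [HR24] returns a set. Its density is estimated within the same time by summing the approximate degrees provided there.

Set
$$g=n^\delta,\qquad m=g^{\max(4,1/c)},\qquad k=n/(gm).$$
The global test applies Fact 5.1 to $V$, at amortized cost $\widetilde O(n/g)$.

We also use a packing bound:

$(*)$ For $\xi\le1$, a square of side $\ell$ meets $O((1+d)/\xi^2)$ disks of radius at least $\xi\ell$.

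Indeed, each such disk contains a disk of radius $\xi\ell$ within distance $2\xi\ell$ of the square. Compare areas, using Observation 2.1(3).

### 5.1. Partitioning the plane

A *domain* is a half-open quadtree cell, called its *outer cell*, with at most one proper subcell removed. A disk is *large* for a domain if its radius is at least the side of the outer cell, and *small* otherwise.

**Lemma 5.2.** *If $d\le2g$, in $\widetilde O(n)$ expected time one can compute $O(n/m)$ disjoint domains such that:*

1. *Each domain contains at most $m$ disks, and all but $O(n/g)$ disks are contained in a domain.*
2. *Any disk in the plane meets, and is small for, at most $25$ domains.*

*Proof.* Build a randomly shifted compressed quadtree on the centers. At most $4g+1\le m$ disks share a center. The standard decomposition of this tree [AMN+98, Har11] partitions the root into $O(n/m)$ domains, each containing at most $m$ centers.

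A disk of radius $r$ fails to lie in a cell of side at most $gr$ with probability at most $8/g$. So the expected number of failures is $O(n/g)$.

Suppose another disk is not contained in the domain of its center. It has points both inside and outside one of the cells defining that domain. That cell must have side at most $gr$. By $(*)$, each defining cell accounts for $O(g^3)$ such disks. Their total is $O(ng^3/m)=O(n/g)$. Repeat the random choice until (1) holds.

For (2), cover the part of a disk of radius $r$ inside the root by at most $25$ cells of side in $(r/2,r]$. Suppose a domain meets one of these cells $\sigma$, and its outer cell has side greater than $r$. Its removed subcell is either disjoint from $\sigma$ or properly contained in $\sigma$. Thus the domain covers at least three quarters of $\sigma$. At most one domain can do so. ∎

### 5.2. The algorithm

At the first evaluation of a phase, compute the domains. For a domain $R$, let $I_R$ be the disks it contains at that time, ordered as in Fact 2.3.

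Every domain starts *intact*. It ceases to be intact when a disk that meets it and is small for it is inserted or deleted. Let $B$ be the set of current disks that belong to no $I_R$ with $R$ intact. By Lemma 5.2,
$$|B|=O(n/g+km)=O(n/g).$$

For every intact $R$, maintain the set $Y_R$ of current large disks meeting $R$. All these lists are updated by scanning the domains. By $(*)$, if $d>0$ then $|Y_R|\le c_1d$, for a constant $c_1\ge1$.

The number of neighbors in $B$ of a disk $v\in I_R$ is
$$f(v)=f_0(v)+|N[v]\cap Y_R|,$$
where $f_0(v)$ counts its neighbors outside $I_R$ that are small for $R$. The values $f_0(v)$ do not change while $R$ is intact. They are computed when the domains are built.

**Evaluation.** Put $\eta=\varepsilon/(2c_1)$ and $t=t(\eta)$. For each intact $R$, compute an $\eta$-sample $T$ of $Y_R$, and define
$$\tilde f(v)=f_0(v)+|Y_R|\Bigl(\frac{|N[v]\cap T|}{|T|}+\eta\Bigr).$$
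If $Y_R$ is empty, put $\tilde f=f_0$. When $d>0$, we have $f\le\tilde f\le f+\varepsilon d$.

For each $\lambda=(1+\varepsilon)^i/2\le2g$, with $i\ge0$, do the following.

**(I)** For every intact $R$, obtain a largest set $X_R\subseteq I_R$ maximizing
$$\Phi_R(X)=e(X)+\sum_{v\in X}\tilde f(v)-\lambda|X|.$$
This is a minimum cut problem of size $m^{O(1)}$. Its answer depends only on $\lambda$, $|Y_R|$, and the traces on $I_R$ of the members of $T$. Store it under this key, and compute it only when the key is new.

**(II)** Add the sets $X_R$ to a set $X$, one at a time, until all have been added or $|X|>|B|/\varepsilon$.

**(III)** Apply Fact 5.1 to $B\cup X$.

Return the best solution found.

### 5.3. Analysis

The next lemma is an instance of the monotonicity of supermodular maximizers [Top78].

**Lemma 5.3.** *If $d/(1+\varepsilon)\le\lambda\le d$, then $d(B\cup X)\ge(1-O(\varepsilon))d$.*

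*Proof.* Suppose first that $|X|>|B|/\varepsilon$. The empty set is feasible, so $\Phi_R(X_R)\ge0$ for every $R$. Summing over the chosen domains gives $e(B\cup X)\ge(\lambda-\varepsilon d)|X|$. Hence
$$\nabla(B\cup X)\ge(\lambda-\varepsilon d)/(1+\varepsilon).$$

Otherwise, $X$ contains every $X_R$. Let $S$ be a densest set, and put $W=(S\cap I_R)\setminus X_R$ for an intact $R$. By Observation 2.1(2), at least $\lambda|W|$ edges inside $S$ are incident to $W$. Domains are disjoint, so each of these edges joins $W$ to $W\cup X_R\cup B$.

Since $\tilde f\ge f$, it follows that $\Phi_R(X_R\cup W)\ge\Phi_R(X_R)$. As $X_R$ is a largest maximizer, $W$ is empty. Therefore $S\subseteq B\cup X$. ∎

**Lemma 5.4.** *The expected amortized update time is $\widetilde O(n/g+m^{O(t)})$.*

*Proof.* Write each trace on $I_R$ as its list of $O(m^{1-c})$ maximal intervals, and store the keys in a search tree. Computing $T$, forming a key and looking it up takes $\widetilde O(g+m^{1-c})$ time. Over all domains, this is $\widetilde O(ng/m+n/m^c)=\widetilde O(n/g)$.

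The set $B\cup X$ has size $O(n/(\varepsilon g)+m)$. Thus Steps (II) and (III) are within the claimed bound.

By Fact 2.2(1), each domain has $\widetilde O(m^{Dt}g)$ possible keys. Computing all table entries costs $\widetilde O(n\,m^{O(t)})$ per phase, which also covers building the domains and computing $f_0$. Divide by $k=n/(gm)$. ∎

**Theorem 5.5.** *For $\varepsilon\in(0,1/2)$, a $(1+\varepsilon)$-approximate densest subgraph of disks of arbitrary radii can be maintained in $O_\varepsilon(n^{1-\delta})$ expected amortized time, where $\delta=\Omega(\varepsilon^2/\log(1/\varepsilon))$. Each answer is correct with high probability, also against an adaptive adversary.*

*Proof.* If $d=0$ the answer is trivial. Otherwise, one of the tested values of $\lambda$ satisfies Lemma 5.3. Choosing $\delta$ to be a small constant times $1/t$ makes the term $m^{O(t)}$ at most $\sqrt n$.

Pad each input to Fact 5.1 with isolated disks to size at least $n/g$, so that its failure probability is polynomially small in $n$. Every call uses fresh random bits. The properties of the random quadtree are checked when it is built, so neither needs to be hidden from the adversary afterwards. ∎

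## 6. Lower bounds

The *Orthogonal Vectors (OV) hypothesis* (see [Wil05]) states that for every $\gamma>0$ there is a constant $\kappa$ with the following property. No $O(M^{2-\gamma})$-time algorithm finds an orthogonal pair between two sets of $M$ vectors in $\{0,1\}^{\kappa\log M}$.

Several related hypotheses, including SETH, were refuted in 2026; see the account in [Rec26]. We therefore reduce directly from OV, for which we know of no refutation. In fact, our reductions answer the query vectors online.

Call *online OV easy* if there is $\gamma>0$ such that, for every $\kappa$, one can store $N$ vectors of dimension $\kappa\log N$ and answer $N^3$ online orthogonality queries in total time $O(N^{4-\gamma})$. This would refute the OV hypothesis: splitting the first set into groups of size $N=M^{1/3}$ gives time $O(M^{2-\gamma/3})$.

Both constructions use integer coordinates with $O(\log n)$ bits, and need only the approximate value of $d$.

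### 6.1. Disks

**Lemma 6.1.** *Let $t\ge3$ and $A_1,\dots,A_p\subseteq U$. One can construct $O(t^2(|U|+\sum_i|A_i|))$ disks with the following property. For any $t$ distinct indices, after inserting $2t$ further disks, a $(1+\frac1{24t^2})$-approximation of $d$ determines whether the corresponding sets have a common element.*

*Proof.* Create $6t$ identical *gadgets* for each $u\in U$. A gadget has $4t$ coincident *hubs* of radius $r=10p+24t+1$, centered at a point $(x_0,0)$. For each $i$ with $u\in A_i$, it has a *row* of $8t$ unit disks, centered at $(x_0+3j,10i)$ for $1\le j\le8t$. The unit disks are pairwise disjoint and lie inside the hubs. Place the gadgets $3r$ apart.

For each queried index $i$, insert two disks approximating the halfplanes $y\ge10i-5$ and $y\le10i+5$. If all coordinates so far are bounded by $W$, use disks of radius $W^2$ tangent to these lines at $x=0$. They deviate from the lines by at most $1$ over $|x|\le W$.

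Every hub meets all $2t$ query disks. A unit disk meets $t+1$ of them if its row is queried, and $t$ otherwise.

For a subset $X$ of a gadget, let $F(X)$ count the edges inside $X$ and the edges from $X$ to the query disks. If $X$ consists of all hubs and $q$ queried rows, then
$$\frac{F(X)}{|X|}=\varphi(q):=5t+1-\frac{t+3/2}{1+2q}.$$
Put $\mu=\varphi(t-1)$. Then $5t\le\mu<\varphi(t)<6t$ and $\varphi(t)-\mu>1/(2t)$.

Suppose the queried sets have no common element. Let $X$ contain $h$ hubs, $x$ disks from queried rows, and $x'$ other unit disks. Then $x\le8t(t-1)$, and
$$F(X)-\mu|X|=\binom h2+h(2t-\mu)+x(h+t+1-\mu)+x'(h+t-\mu).$$
The last term is nonpositive. The rest is convex in $h$ and linear in $x$. It is nonpositive at all four corners $h\in\{0,4t\}$, $x\in\{0,8t(t-1)\}$. Thus $F(X)\le\mu|X|$. The query disks themselves have maximum density less than $t$. Summing over the gadgets gives $d\le\mu$.

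Suppose instead that $u$ is a common element. Take the hubs and queried rows of its $6t$ gadgets, which comprise at least $48t^3$ disks, together with the query disks. Their density is at least
$$\varphi(t)\Bigl(1-\frac{2t}{48t^3}\Bigr)>\mu+\frac1{4t}>\Bigl(1+\frac1{24t^2}\Bigr)\mu.\qquad∎$$

### 6.2. Boxes

The first half of the next proof is the distributed PCP construction of Abboud, Rubinstein and Williams [ARW17], based on a protocol of Aaronson and Wigderson [AW09]. We include it to start directly from OV.

**Lemma 6.2.** *Fix $\kappa$ and $\varepsilon>0$. From $N$ vectors of dimension $\kappa\log N$, one can construct $N^{1+o(1)}$ axis-parallel boxes in $\mathbb R^3$ with the following property. For any query vector, after inserting $N^{o(1)}$ further boxes, a $(2-\varepsilon)$-approximation of $d$ determines whether it is orthogonal to a stored vector.*

*Proof.* Fix a small constant $\xi>0$. Arrange the coordinates in $t=\lceil(\log\log N)^2\rceil$ rows of length $w=\lceil\kappa\log N/t\rceil$, padding with zeros. Choose an odd prime $q=O(\log N)$ with $q>\max(t,2w/\xi)$.

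Interpolate the rows of a vector $u$ at $1,\dots,w$ by polynomials $u_1,\dots,u_t$ over $\mathbb F_q$ of degree less than $w$. Since $q>t$, vectors $u$ and $v$ are orthogonal exactly when $\sum_iu_iv_i$ vanishes at $1,\dots,w$.

There are $q^w=N^{o(1)}$ polynomials $\psi$ of degree less than $2w$ that vanish at these points. For each such $\psi$ and each stored $u$, form
$$B_{u,\psi}=\{(x,u_1(x),\dots,u_t(x),\psi(x)):x\in\mathbb F_q\}.$$
For a query $v$, form
$$A_v=\Bigl\{(x,y_1,\dots,y_t,z):z=\sum_iy_iv_i(x)\Bigr\}.$$
If $v$ is orthogonal to a stored vector, some $B_{u,\psi}$ is contained in $A_v$. Otherwise, every $B_{u,\psi}$ has fewer than $2w<\xi q$ elements in $A_v$. Number the universe $\mathbb F_q^{t+2}$ as $1,\dots,\ell$, where $\ell=N^{o(1)}$.

Create $\lceil q/\xi\rceil$ *clusters* for each set $B_{u,\psi}$. For every element $j$ of its set, cluster $i$ contains the box
$$[2i,2i+1]\times[0,2j]\times[0,2(\ell+1-j)].$$
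Each cluster is a clique of $q$ boxes, and different clusters are disjoint. For each $j\in A_v$, insert $p=(q+1)/2$ copies of
$$[0,W]\times[2j,2j+1]\times[2(\ell+1-j),\,2(\ell+1-j)+1],$$
where $W$ exceeds all first coordinates. Among the cluster boxes, these meet exactly those for element $j$. Query boxes for different elements are disjoint.

If $B_{u,\psi}\subseteq A_v$, take its clusters and their $qp\le q^2$ query boxes. Each cluster contributes $\binom q2+qp=q^2$ edges, so $d\ge q/(1+\xi)$.

If there is no orthogonal vector, any $x\ge1$ boxes of one cluster account for at most
$$\frac{x-1}2+p\min\Bigl(1,\frac{\xi q}x\Bigr)\le(1+\sqrt\xi)\frac q2$$
edges per box, including edges to query boxes. The inequality follows by considering $x\le\sqrt\xi\,q$ and $x>\sqrt\xi\,q$ separately. The query boxes themselves have maximum density at most $q/2$. Hence $d\le(1+\sqrt\xi)q/2$.

For small $\xi$, the ratio of the two bounds exceeds $2-\varepsilon$. ∎

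### 6.3. The result

**Theorem 6.3.** *Each of the following implies that online OV is easy, and hence that the OV hypothesis is false.*

1. *For some $\varepsilon,\delta>0$, a $(2-\varepsilon)$-approximation for axis-parallel boxes in $\mathbb R^3$ can be maintained in $O(n^{1-\delta})$ amortized time.*
2. *For some $\delta>0$ and every $\varepsilon>0$, a $(1+\varepsilon)$-approximation for disks can be maintained in $O_\varepsilon(n^{1-\delta})$ amortized time.*

*Proof.* Assume $\delta<1$. In both cases, insert the fixed objects first. For each query, insert its objects, read the estimate, and delete them.

For (1), Lemma 6.2 gives total time $N^{4-\delta+o(1)}$ for $N^3$ queries.

For (2), split the coordinates into $t=\max(3,\lceil\kappa/\delta\rceil)$ blocks. For every block and every binary string on that block, form the set of stored vectors orthogonal to the string there. These sets have total size $O(N^{1+\delta})$. A query vector selects $t$ of them, and they have a common element exactly when an orthogonal vector exists.

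Apply Lemma 6.1 with $\varepsilon=1/(24t^2)$. Then $n=O(N^{1+\delta})$, and the total time is
$$O\bigl(N^3\,N^{(1+\delta)(1-\delta)}\bigr)=O(N^{4-\delta^2}).\qquad∎$$

## 7. Conclusions

An approximate densest subgraph can be maintained in sublinear time under object updates, for every semialgebraic family. Assuming the OV hypothesis, the threshold for truly sublinear time is a factor of $2$ in general, while every factor above $1$ is attainable for connected planar objects.

Our exponents are small and our bounds are amortized. The lower bound for disks shows that $\delta$ must tend to $0$, but gives no rate. Lemma 6.1 ties that rate to the complexity of testing whether $\Theta(\varepsilon^{-1/2})$ stored sets intersect. What is the correct dependence on $\varepsilon$? Can $\delta=\varepsilon^{O(1)}$ be achieved for segments or rectangles? Is some constant approximation factor attainable for disks in polylogarithmic update time?
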